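\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\AF}{\mathrm{AF}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title[Phase coexistence in the Ising antiferromagnet]{An elementary proof of phase coexistence in the Ising antiferromagnet with a weak field}
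\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Lang recently showed that the nearest-neighbor Ising antiferromagnet on $\Z^d$, $d\ge2$, has more than one Gibbs state at every $\beta>\beta_c(d)$, provided the uniform external field is weak enough. We give a short proof that assumes only the Griffiths and FKG inequalities. It treats all dimensions at once, and it uses neither FK coarse graining nor the classification of zero-field Gibbs states.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Lambda\subset\Z^d$ be finite, and let $\bar E(\Lambda)$ be the set of nearest-neighbor edges with at least one end in $\Lambda$. For $\beta\ge0$, $h\in\R$ and $\eta\in\{-1,+1\}^{\Z^d}$, the antiferromagnetic Ising measure on $\{-1,+1\}^\Lambda$ is
\begin{equation}\label{eq:AF}
 \mu^{\AF,\eta}_{\Lambda,\beta,h}[\sigma]\propto
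 \exp\Bigl[-\beta\sum_{uv\in\bar E(\Lambda)}\sigma_u\sigma_v+h\sum_{u\in\Lambda}\sigma_u\Bigr],
 \qquad \sigma:=\eta\text{ outside }\Lambda.
\end{equation}
Put $\abs u:=\sum_i\abs{u_i}$ and $B_n:=[-n,n]^d\cap\Z^d$. The superscripts $\mathrm N\pm$ stand for the N\'eel boundary conditions $\eta_u=\pm(-1)^{\abs u}$. We denote by $m^*(\beta)$ the spontaneous magnetization of the zero-field ferromagnet, so that its critical point is $\beta_c(d)=\inf\{\beta:m^*(\beta)>0\}$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Jiang and Lang \cite{JL26}]\label{thm:main}
For every $d\ge2$ and $\beta>\beta_c(d)$ there are constants $h_0,c>0$, depending only on $d$ and $\beta$, such that
\[
 \mu^{\AF,\mathrm N+}_{B_n,\beta,h}[\sigma_0=+1]-\mu^{\AF,\mathrm N-}_{B_n,\beta,h}[\sigma_0=+1]\ge c,
 \qquad \forall\,\abs h\le h_0,\ n\ge1.
\]
\end{theorem}

As $n\to\infty$, the two boundary conditions therefore produce different Gibbs states. For large $\beta$ this goes back to Dobrushin \cite{Dob68}. The range of $\beta$ cannot be enlarged: as explained in \cite{JL26}, an inequality of Ding, Song and Sun \cite{DSS23} gives uniqueness for all $h$ when $\beta\le\beta_c(d)$.

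The proof in \cite{JL26} rests on supercritical FK coarse graining. This requires Pisztora's estimates \cite{Pis96} and Bodineau's slab theorem \cite{Bod05} when $d\ge3$, and a separate result \cite{CM04} when $d=2$. A chessboard estimate carries the coarse graining over to weak fields. Jiang and Lang then build Gibbs states by conditioning on the sign of an infinite cluster, and identify the limit $h\to0$ through the classification of translation-invariant Gibbs states \cite{Aiz80,Hig81,Bod06}. They note that this last step can be bypassed. It also yields continuity of the N\'eel states at $h=0$, which we do not address.

The argument below needs none of these inputs, because it never shows that bonds percolate. We convert only a small part of the interaction into bonds, so that the spins, given the bonds, still form a supercritical ferromagnet. Every side of a coarse square grid is labeled by the spin of its longest run of open bonds. If two perpendicular sides of a square have opposite labels, their runs are joined by many edge-disjoint L-shaped paths of the lattice, and a short computation shows that each path costs a fixed factor. The chessboard estimate and the classical Peierls count then show that distant labels tend to agree.

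Several ingredients are borrowed. From \cite{JL26} we keep the reflection positivity of a joint spin-bond measure, the crude comparison with zero field, and the use of an odd scale. The combination of chessboard and Peierls estimates is that of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS78,FILS80}; see also \cite{Bis09}. The computation just mentioned adapts the proof by Lebowitz and Pfister \cite{LP81} that the surface tension is positive, which uses an inequality of Lebowitz \cite{Leb77}. Their result is also the starting point of the proofs of slab percolation in \cite{Bod05,Sev23}. Our bonds are a partial Edwards--Sokal expansion \cite{ES88}, and they play a role similar to the seeds and sprinkling of \cite{GM90,Sev23}. What we add is the labeling by runs, which lets the Lebowitz--Pfister computation feed directly into the chessboard estimate.

Section~\ref{sec:prelim} sets up the joint measure and proves the zero-field estimate. Section~\ref{sec:chess} defines the labels and shows that squares with unequal labels are rare. Section~\ref{sec:order} deduces Theorem~\ref{thm:main}.

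\section{Preliminaries}\label{sec:prelim}

From now on $d\ge2$ and $\beta>\beta_c(d)$ are fixed, and
\begin{equation}\label{eq:constants}
 a:=\tfrac13\bigl(\beta-\beta_c(d)\bigr),\qquad m:=m^*(\beta-2a)>0,\qquad \kappa:=2am^2.
\end{equation}
We use two textbook facts \cite[Chapter~3]{FV18} about Ising measures with weight $\exp[\sum J_{uv}\sigma_u\sigma_v+\sum g_u\sigma_u]$ and couplings $J_{uv}\ge0$.
\begin{itemize}
\item[(G)] \emph{Griffiths' inequalities.} If all $g_u\ge0$, then $\langle\sigma_u\rangle$ and $\langle\sigma_u\sigma_v\rangle$ are nonnegative and nondecreasing in every coupling and field. By taking limits, we may allow $J_{uv}=\infty$ and $g_u=\infty$, which impose $\sigma_u=\sigma_v$ and $\sigma_u=+1$ respectively.
\item[(F)] \emph{FKG monotonicity.} For arbitrary fields, if $f$ is an increasing function of the spins in $\Lambda'\subset\Lambda$, then $\langle f\rangle^-_{\Lambda'}\le\langle f\rangle^\eta_\Lambda\le\langle f\rangle^+_{\Lambda'}$ for every boundary condition $\eta$.
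\end{itemize}

\subsection{The ferromagnetic formulation}

Reversing the spins at odd vertices changes \eqref{eq:AF} into a ferromagnet in a staggered field,
\[
 \mu^{\eta}_{\Lambda,h}[\sigma]\propto
 \exp\Bigl[\beta\sum_{uv\in\bar E(\Lambda)}\sigma_u\sigma_v+h\sum_{u\in\Lambda}(-1)^{\abs u}\sigma_u\Bigr],
\]
and changes $\mathrm N\pm$ into the constant boundary conditions $\pm$. Write $\langle\cdot\rangle^\eta_{\Lambda,h}$ for the expectation. The difference in Theorem~\ref{thm:main} equals
\[
 \Delta_n(h):=\tfrac12\bigl(\langle\sigma_0\rangle^+_{B_n,h}-\langle\sigma_0\rangle^-_{B_n,h}\bigr).
\]
The interaction is invariant under even translations, and under odd translations combined with the global spin flip. The latter exchange the boundary conditions $+$ and $-$. Hence $\langle\sigma_u\rangle^+_{u+B_n,h}-\langle\sigma_u\rangle^-_{u+B_n,h}=2\Delta_n(h)$ for every $u$, and (F) gives
\begin{equation}\label{eq:gap}
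 \langle\sigma_u\rangle^+_{\Lambda,h}-\langle\sigma_u\rangle^-_{\Lambda,h}\le2\Delta_n(h)
 \qquad\text{whenever }u+B_n\subset\Lambda.
\end{equation}

\subsection{A joint spin-bond measure}

Let $\T_L:=(\Z/L\Z)^d$ with $L\ge4$ even, and let $H(\sigma):=\sum_{uv}\sigma_u\sigma_v$, the sum being over the edges of $\T_L$. For a set $\omega$ of edges, which we call \emph{open}, let $\Omega_\omega$ consist of the spin configurations with $\sigma_u=\sigma_v$ for all $uv\in\omega$. Define
\begin{equation}\label{eq:joint}
 \Pp_{L,h}[\sigma,\omega]\propto
 (e^{2a}-1)^{\abs\omega}\,\ind_{\{\sigma\in\Omega_\omega\}}
 \exp\Bigl[(\beta-a)H(\sigma)+h\sum_{u\in\T_L}(-1)^{\abs u}\sigma_u\Bigr].
\end{equation}
Summing over $\omega$ produces a factor $e^{a(1+\sigma_u\sigma_v)}$ for each edge. So the spin marginal is the ferromagnet on $\T_L$ with coupling $\beta$ and staggered field $h$. Given $\sigma$, the edges between equal spins are open independently with probability $1-e^{-2a}$. The field changes each weight by a factor between $e^{-\abs hL^d}$ and $e^{\abs hL^d}$, so
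\begin{equation}\label{eq:tilt}
 \Pp_{L,h}\le e^{2\abs hL^d}\,\Pp_{L,0}.
\end{equation}

When $h=0$, the law of $\sigma$ given $\omega$ is
\[
 \nu_\omega[\sigma]\propto\ind_{\{\sigma\in\Omega_\omega\}}\,e^{(\beta-a)H(\sigma)}.
\]
For $uv\notin\omega$, (G) gives
\[
 \frac{\Pp_{L,0}[\omega\cup\{uv\}]}{\Pp_{L,0}[\omega]}=(e^{2a}-1)\,\nu_\omega[\sigma_u=\sigma_v]\ge\frac{e^{2a}-1}2 .
\]
Thus each edge is open with probability at least $p:=\tanh a$, whatever the states of the other edges. Revealing the edges one at a time, we see that
\begin{equation}\label{eq:dom}
 \text{under $\Pp_{L,0}$, $\omega$ stochastically dominates Bernoulli$(p)$ bond percolation.}
\end{equation}

\subsection{The zero-field estimate}

The next lemma is the only place where $m>0$ is needed. The paths in it are arbitrary lattice paths and need not be open.

\begin{lemma}\label{lem:cost}
Let $A_+,A_-\subset\T_L$ be disjoint sets joined by $N$ edge-disjoint paths. Then, for every $\omega$,
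\[
 \nu_\omega\bigl[\sigma=+1\text{ on }A_+,\ \sigma=-1\text{ on }A_-\bigr]\le\exp\bigl[2d^2\beta L^{d-1}-\kappa N\bigr].
\]
\end{lemma}

\begin{proof}
Let $\Omega^{+-}\subset\Omega_\omega$ be the event in question, which we may assume is nonempty. Let $\Omega^{++}\subset\Omega_\omega$ be the event that $\sigma=+1$ on $A_+\cup A_-$. Identify $\T_L$ with the cube $\{0,\dots,L-1\}^d$, and put $\lambda_u:=d\beta$ on the faces of this cube and $\lambda_u:=0$ elsewhere. For $\gamma\ge0$, set
\[
 Z^{++}(\gamma):=\sum_{\sigma\in\Omega^{++}}e^{\gamma H(\sigma)+\sum_u\lambda_u\sigma_u},\qquad
 Z^{+-}(\gamma):=\sum_{\tau\in\Omega^{+-}}e^{\gamma H(\tau)},\qquad
 D:=\log\frac{Z^{++}}{Z^{+-}}.
\]
The normalizing constant of $\nu_\omega$ is at least $e^{-\sum_u\lambda_u}Z^{++}(\beta-a)$, and $\sum_u\lambda_u\le2d^2\beta L^{d-1}$. It therefore suffices to prove that $D(\beta-a)\ge\kappa N$.

At $\gamma=0$ both sums factor over the clusters of $\omega$. Each factor of $Z^{++}$ is at least the corresponding factor of $Z^{+-}$, since $\lambda\ge0$. So $D(0)\ge0$.

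Sample $\sigma$ and $\tau$ independently with the weights in $Z^{++}(\gamma)$ and $Z^{+-}(\gamma)$. Following Ginibre \cite{Gin70} and Lebowitz \cite{Leb77}, put $\xi_u:=\sigma_u\tau_u$. Given $\xi$, the configuration $\sigma$ ranges over $\Omega^{++}$ and is an Ising model with couplings $\gamma(1+\xi_u\xi_v)\ge0$ and fields $\lambda_u\ge0$. By (G), the right-hand side of the identity
\[
 \sigma_u\sigma_v-\tau_u\tau_v\pm(\sigma_u\tau_v-\tau_u\sigma_v)=(1\mp\xi_u)(1\pm\xi_v)\,\sigma_u\sigma_v
\]
has nonnegative expectation for either choice of sign. Summing over edges,
\begin{equation}\label{eq:lebowitz}
 D'(\gamma)=\sum_{uv}\langle\sigma_u\sigma_v-\tau_u\tau_v\rangle
 \ge\sum_{uv}\bigl|\langle\sigma_u\rangle\langle\tau_v\rangle-\langle\tau_u\rangle\langle\sigma_v\rangle\bigr|\ge0.
\end{equation}

Now let $\beta-2a\le\gamma\le\beta-a$. The couplings and fields of $\sigma$ are at least those of the model on the cube with inverse temperature $\beta-2a$ and plus boundary condition. So (G) and (F) give $\langle\sigma_u\rangle\ge m$ for all $u$. The function $f(u):=\langle\tau_u\rangle/\langle\sigma_u\rangle$ equals $\pm1$ on $A_\pm$, and hence varies by at least $2$ along each of the $N$ paths. By \eqref{eq:lebowitz},
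\[
 D'(\gamma)\ge m^2\sum_{uv}\abs{f(u)-f(v)}\ge2m^2N.
\]
Integrating over $0\le\gamma\le\beta-a$ yields $D(\beta-a)\ge2am^2N=\kappa N$.
\end{proof}

\section{The chessboard estimate}\label{sec:chess}

In this section we show that any prescribed set of coarse squares is unlikely to consist only of squares with unequal labels. Reflection positivity reduces this to the set of all squares, where \eqref{eq:tilt} and Lemma~\ref{lem:cost} apply.

\subsection{Squares and labels}

Let $q\ge3$ be odd, and let $L$ be a multiple of $4q$. A \emph{square} is a subset of $\T_L$ of the form
\[
 Q_j:=(qj_1,qj_2,2j_3,\dots,2j_d)+\{0,\dots,q\}^2\times\{0\}^{d-2}.
\]
The index $j$ runs over a torus with even side lengths $L/q,L/q,L/2,\dots,L/2$, so the number of squares is $M:=2^{2-d}q^{-2}L^d$. A \emph{side} is the segment of $q-1$ vertices strictly between two consecutive corners of a square. There are $2M$ sides, and they are disjoint. Exactly one of the two corners bounding a side has its coordinate in the direction of that side divisible by $2q$. We call it the \emph{base} of the side.

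\begin{definition}
The open edges within a side $I$ divide it into connected pieces, called \emph{runs}; a run may be a single vertex. The \emph{selected run} of $I$ is the longest one, with ties broken in favor of the run nearest the base. The \emph{label} $s_I\in\{-1,+1\}$ is the common value of the spins on the selected run. A square is \emph{bad} if the labels of its four sides are not all equal.
\end{definition}

For a set $S$ of squares, write $\psi(S):=\Pp_{L,h}[\text{every square in $S$ is bad}]$, with $\psi(\emptyset)=1$. Let $\mathcal Q$ be the set of all squares.

\subsection{Reflection positivity}

The following chessboard estimate is standard \cite{FILS78,Bis09}. We include the proof for our geometry.

\begin{lemma}\label{lem:chess}
For every $h$ and every $S\subset\mathcal Q$, we have $\psi(S)\le\psi(\mathcal Q)^{\abs S/M}$.
\end{lemma}

\begin{proof}
Consider a reflection $\vartheta:u_i\mapsto2b-u_i$, where $b\in q\Z$ if $i\le2$ and $b$ is odd if $i\ge3$. It preserves the parity of vertices, and hence $\Pp_{L,h}$. It also maps squares to squares and bases to bases, so it respects labels. On the torus of indices $j$, these maps are exactly the reflections between consecutive layers.

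The hyperplanes $u_i=b$ and $u_i=b+L/2$ cut $\T_L$ into two closed halves, and each square lies in exactly one of them. Split $S=S_1\cup S_2$ accordingly, and put $\widehat S_k:=S_k\cup\vartheta S_k$. Condition on the spins and edges contained in the two hyperplanes. By \eqref{eq:joint}, the halves are then independent, and their laws are mirror images. If $X_k$ is the conditional probability that all squares of $S_k$ are bad, then $\psi(S)=\E_{L,h}[X_1X_2]$ and $\psi(\widehat S_k)=\E_{L,h}[X_k^2]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \psi(S)^2\le\psi(\widehat S_1)\,\psi(\widehat S_2),\qquad\text{where }\abs{\widehat S_1}+\abs{\widehat S_2}=2\abs S.
\end{equation}

Let $\rho:=\max_{S\ne\emptyset}\psi(S)^{1/\abs S}$, which is positive, and call $S$ \emph{extremal} if $\psi(S)=\rho^{\abs S}$. By \eqref{eq:CS}, if $S$ is extremal then so are $\widehat S_1$ and $\widehat S_2$. Suppose that an extremal set contains a box of indices. Reflecting in a face of this box gives an extremal set containing a box that is twice as long in that direction, or wraps around the torus, and is unchanged in the other directions. Starting from a single index and repeating, we find that $\mathcal Q$ is extremal. Thus $\rho=\psi(\mathcal Q)^{1/M}$.
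\end{proof}

\subsection{Bad squares in a staggered field}

\begin{proposition}\label{prop:bad}
There is an odd $q=q(d,\beta)\ge3$ with the following property. If $\abs h\le h_0:=2^{1-d}q^{-2}$ and $L$ is a sufficiently large multiple of $4q$, then
\[
 \psi(S)\le10^{-4\abs S},\qquad\forall S\subset\mathcal Q.
\]
\end{proposition}

\begin{proof}
Let $\ell(Q)$ be the number of vertices in the shortest of the four selected runs of the square $Q$. This is an increasing function of $\omega$. Call $Q_j$ \emph{black} if $j_1+j_2$ is even. There are $M/2$ black squares, and no two of them share a side.

Fix $\omega$, which determines the selected runs, and fix an assignment of labels to the sides under which every square is bad. Let $A_\pm$ be the union of the selected runs assigned the label $\pm1$. Each black square $Q$ has two perpendicular sides with opposite labels. Choose $\ell(Q)$ vertices from each of their selected runs, pair them up, and join each pair by the L-shaped path through the interior of $Q$ (Figure~\ref{fig:paths}). Different pairs use different rows and different columns of $Q$, and different squares have disjoint interiors. So $A_+$ and $A_-$ are joined by $\sum_{Q\text{ black}}\ell(Q)$ edge-disjoint paths.

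\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.48]
 \draw[gray!35] (0,0) grid (7,7);
 \draw (0,0) rectangle (7,7);
 \draw[thick] (2,0)--(2,3)--(0,3);
 \draw[thick] (3,0)--(3,4)--(0,4);
 \draw[thick] (4,0)--(4,5)--(0,5);
 \draw[line width=2.5pt,red] (2,0)--(5,0);
 \draw[line width=2.5pt,blue] (0,3)--(0,5);
 \foreach \x in {2,3,4,5} \fill[red] (\x,0) circle (0.2);
 \foreach \y in {3,4,5} \fill[blue] (0,\y) circle (0.2);
 \node at (3.5,-0.9) {$A_+$};
 \node at (-1.1,4) {$A_-$};
\end{tikzpicture}
\caption{Two selected runs with opposite labels, and edge-disjoint lattice paths between them.}
\label{fig:paths}
\end{figure}

Apply Lemma~\ref{lem:cost}, sum over the at most $4^M$ assignments, and average over $\omega$. Using \eqref{eq:tilt} and then \eqref{eq:dom}, we obtain
\begin{equation}\label{eq:all-bad}
\begin{aligned}
 \psi(\mathcal Q)
 &\le e^{2\abs hL^d}\,4^M\,e^{2d^2\beta L^{d-1}}\,\E_{L,0}\Bigl[\prod_{Q\text{ black}}e^{-\kappa\ell(Q)}\Bigr]\\
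 &\le e^{2\abs hL^d}\,4^M\,e^{2d^2\beta L^{d-1}}\,\varepsilon_q^{M/2}.
\end{aligned}
\end{equation}
Here $\varepsilon_q$ is the mean of $e^{-\kappa\ell(Q)}$ under Bernoulli$(p)$ percolation, for which the black squares are independent. A side contains $\lfloor(q-2)/k\rfloor$ disjoint strings of $k$ consecutive edges, so
\[
 \varepsilon_q\le e^{-\kappa k}+4(1-p^k)^{\lfloor(q-2)/k\rfloor},\qquad\forall k\ge1.
\]
Hence $\varepsilon_q\to0$ as $q\to\infty$, and we may fix an odd $q$ with $4e^2\sqrt{\varepsilon_q}\le10^{-4}$.

We have $2\abs hL^d\le M$ when $\abs h\le h_0$, and $2d^2\beta L^{d-1}\le M$ when $L$ is large. Then \eqref{eq:all-bad} gives $\psi(\mathcal Q)^{1/M}\le4e^2\sqrt{\varepsilon_q}\le10^{-4}$, and Lemma~\ref{lem:chess} finishes the proof.
\end{proof}

\section{Long-range order}\label{sec:order}

Take $q$ and $h_0$ from Proposition~\ref{prop:bad}, and fix $\abs h\le h_0$. Throughout this section $L$ runs through the multiples of $4q$.

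\subsection{The Peierls argument}

\begin{lemma}\label{lem:peierls}
For any two fixed sides $I,J$ in the plane $\Z^2\times\{0\}^{d-2}$,
\[
 \limsup_{L\to\infty}\Pp_{L,h}[s_I\ne s_J]<\tfrac14.
\]
\end{lemma}

\begin{proof}
Join two sides in this plane by an edge if they are perpendicular sides of the same square. The resulting graph is a copy of $\Z^2$, rotated by $45^\circ$, and the labels form a $\pm1$ configuration on its vertices. Pass to a subsequence that attains the $\limsup$ and along which the law of this configuration converges weakly. We work with the limit law.

Call an edge \emph{broken} if its ends have different labels. A broken edge lies in a bad square, and each square contains four edges. By Proposition~\ref{prop:bad}, any $k$ given edges are all broken with probability at most $10^{-k}$. There are at most $4\cdot3^{k-1}$ self-avoiding dual paths of length $k$ from a given point, so almost surely the duals of the broken edges contain no infinite path. If $s_I\ne s_J$, they must then contain a circuit around $I$ or around $J$. At most $k3^k$ dual circuits of length $k$ surround a given vertex. So the probability that $s_I\ne s_J$ is at most $2\sum_{k\ge4}k(3/10)^k<1/4$.
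\end{proof}

\subsection{From labels to the spin at the origin}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\ge1$, and put $\Lambda:=B_{n+q}$. Let $I:=\{te_2:0<t<q\}$ and $J:=I+rqe_1$, where $r$ is odd and so large that $J\cap\Lambda=\emptyset$. Take $L$ so large that $\Lambda$, its neighbors and $J$ embed in $\T_L$, and that $\Pp_{L,h}[s_I\ne s_J]\le1/4$.

Since $rq$ is odd, translation by $rqe_1$ combined with the spin flip preserves $\Pp_{L,h}$. This translation maps $I$ to $J$ and base to base, so $\E_{L,h}[s_J]=-\E_{L,h}[s_I]$. Consequently,
\begin{equation}\label{eq:cov-lower}
 \Cov(s_I,s_J)=\E_{L,h}[s_Is_J]+\E_{L,h}[s_I]^2\ge\tfrac12.
\end{equation}

Given $\sigma$, the labels $s_I$ and $s_J$ are independent. Their conditional means $g_I(\sigma)$ and $g_J(\sigma)$ lie in $[-1,1]$ and depend only on the spins in $I$ and in $J$ respectively. For a function $f$ of the spins in $\Lambda$, let
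\[
 \osc f:=\max_{\eta,\eta'}\bigl(\langle f\rangle^\eta_{\Lambda,h}-\langle f\rangle^{\eta'}_{\Lambda,h}\bigr).
\]
Conditioning on the spins outside $\Lambda$, which determine $g_J$, gives
\begin{equation}\label{eq:cov-upper}
 \Cov(s_I,s_J)=\Cov(g_I,g_J)\le\osc g_I.
\end{equation}

The two functions $f_\pm:=\sum_{u\in I}\sigma_u\pm g_I$ are increasing, because raising one spin in $I$ increases the sum by $2$ and changes $g_I$ by at most $2$. By (F), $\osc f_\pm=\langle f_\pm\rangle^+_{\Lambda,h}-\langle f_\pm\rangle^-_{\Lambda,h}$. Since $g_I=\frac12(f_+-f_-)$, it follows from \eqref{eq:gap} that
\[
 \osc g_I\le\tfrac12(\osc f_++\osc f_-)
 =\sum_{u\in I}\bigl(\langle\sigma_u\rangle^+_{\Lambda,h}-\langle\sigma_u\rangle^-_{\Lambda,h}\bigr)
 \le2q\,\Delta_n(h).
\]
Together with \eqref{eq:cov-lower} and \eqref{eq:cov-upper}, this gives $\Delta_n(h)\ge1/(4q)$. The theorem therefore holds with $h_0=2^{1-d}q^{-2}$ and $c=1/(4q)$.
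\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz80} M.~Aizenman. Translation invariance and instability of phase coexistence in the two-dimensional Ising system. \emph{Comm. Math. Phys.}, 73:83--94, 1980.

\bibitem{Bis09} M.~Biskup. Reflection positivity and phase transitions in lattice spin models. In \emph{Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math. 1970, pages 1--86. Springer, 2009.

\bibitem{Bod05} T.~Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields}, 132:83--118, 2005.

\bibitem{Bod06} T.~Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields}, 135:153--168, 2006.

\bibitem{CM04} O.~Couronn\'e and R.~J. Messikh. Surface order large deviations for 2D FK-percolation and Potts models. \emph{Stochastic Process. Appl.}, 113:81--99, 2004.

\bibitem{DSS23} J.~Ding, J.~Song, and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields}, 186:477--492, 2023.

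\bibitem{Dob68} R.~L. Dobrushin. The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. \emph{Funct. Anal. Appl.}, 2:302--312, 1968.

\bibitem{ES88} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D}, 38:2009--2012, 1988.

\bibitem{FV18} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}. Cambridge University Press, 2018.

\bibitem{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb, and B.~Simon. Phase transitions and reflection positivity. I. General theory and long range lattice models. \emph{Comm. Math. Phys.}, 62:1--34, 1978.

\bibitem{FILS80} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb, and B.~Simon. Phase transitions and reflection positivity. II. Lattice systems with short-range and Coulomb interactions. \emph{J. Stat. Phys.}, 22:297--347, 1980.

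\bibitem{Gin70} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem{GM90} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A}, 430:439--457, 1990.

\bibitem{Hig81} Y.~Higuchi. On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model. In \emph{Random Fields (Esztergom, 1979)}, pages 517--534. North-Holland, 1981.

\bibitem{JL26} J.~Jiang and S.~Lang. Phase transition in the antiferromagnetic Ising model with external field. arXiv:2610.05184, 2026.

\bibitem{Leb77} J.~L. Lebowitz. Coexistence of phases in Ising ferromagnets. \emph{J. Stat. Phys.}, 16:463--476, 1977.

\bibitem{LP81} J.~L. Lebowitz and C.-E. Pfister. Surface tension and phase coexistence. \emph{Phys. Rev. Lett.}, 46:1031--1033, 1981.

\bibitem{Pis96} A.~Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields}, 104:427--466, 1996.

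\bibitem{Sev23} F.~Severo. Slab percolation for the Ising model revisited. arXiv:2312.06831, 2023.

\end{thebibliography}

\end{document}
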